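\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,xspace}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\noindent\textit{Proof of Claim \theclaim:}}{\hfill$\lrcorner$\par\medskip}

\newcommand{\lcol}{\textsc{List 3-Coloring}\xspace}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\pr}{\mathsf{price}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\dom}{\operatorname{dom}}
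\renewcommand{\phi}{\varphi}

\title{Faster List 3-Coloring in tame classes of graphs,\\ and polynomial time in circle graphs and weakly chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph class is \emph{tame} if its members have polynomially many minimal separators.
Rzążewski recently solved \lcol on every tame class in time $n^{\Oh(\log^5 n)}$ and asked whether polynomial time is possible.

We improve the bound to $n^{\Oh(\log^2 n)}$ for all tame classes, and to $n^{\Oh(\log n)}$ for those that exclude a creature.
Under a further structural condition, which we call thinness, we obtain polynomial time.
Consequently, \lcol is polynomial-time solvable in circle graphs and in weakly chordal graphs.
This settles the complexity of 3-coloring circle graphs, and answers a question of Huang, Johnson, and Paulusma on chordal bipartite graphs.
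\end{abstract}

\tableofcontents

\section{Introduction}

Many hard problems become tractable in graphs with few minimal separators.
Let $\mu(G)$ be the number of minimal separators of a graph $G$.
A class is \emph{tame} if $\mu(G)$ is bounded by a polynomial in $|V(G)|$ for all its members $G$.
Weakly chordal graphs~\cite{BT01} and circle graphs~\cite{KKW98} are prominent examples.
The theory of potential maximal cliques gives polynomial-time algorithms for \textsc{Max Weight Independent Set} and many of its relatives on all tame classes~\cite{BT01,BT02,FTV15}.

This theory does not cover \lcol, where each vertex $v$ comes with a list $L(v)\subseteq\{1,2,3\}$ and we look for a proper coloring that uses only listed colors.
Rzążewski~\cite{Rz26} proved that $n$-vertex instances with $\mu(G)<2^k$ can be solved in time $n^{\Oh(k^2\log^3 n)}$.
On a tame class this is $n^{\Oh(\log^5 n)}$.
He also posed the following question.

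\begin{question}[\cite{Rz26}]\label{q:poly}
Does every tame class admit a polynomial-time algorithm for \lcol?
\end{question}

Two special cases are older than the question itself.
The first concerns circle graphs, where \textsc{4-Coloring} is \textsf{NP}-hard~\cite{Unger88}.
A polynomial-time algorithm for three colors was announced by Unger~\cite{Unger92} in 1992, but Bachmann, Rutter, and Stumpf~\cite{BRS24} showed that it is flawed.
The best bound so far is $n^{\Oh(\log n)}$, due to E~S, Ganian, Lokshtanov, and Surianarayanan~\cite{ESGLS26}; see also~\cite{BDPRZ26} for a quasipolynomial-time algorithm in the larger class of outerstring graphs.
The second case is that of chordal bipartite graphs.
It was left open by Huang, Johnson, and Paulusma~\cite{HJP15}, who proved hardness for four colors.

To state our result we need two notions.
A \emph{pair} in $G$ is a tuple $(A,B)$ of disjoint connected vertex sets with no edges between them.
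A \emph{$k$-creature}~\cite{ACDTTV22,GL23I} is a tuple $(A,X,Y,B)$ such that $(A,B)$ is a pair, $X=\{x_1,\ldots,x_k\}\subseteq N(A)\setminus N(B)$, $Y=\{y_1,\ldots,y_k\}\subseteq N(B)\setminus N(A)$, and $x_iy_j$ is an edge if and only if $i=j$.
Creatures are the standard source of many minimal separators.
For instance, a tame class closed under induced minors is $k$-creature-free for some $k$, because contracting $A$ and $B$ in a $k$-creature leaves $2k+2$ vertices and at least $2^k$ minimal separators.

We call $G$ \emph{$d$-thin} if, for every pair $(A,B)$, among any $d+1$ vertices of $N(A)\setminus N(B)$ there are two whose neighborhoods in $N(B)\setminus N(A)$ are comparable by inclusion.
Clearly, $d$-thin graphs are $(d+1)$-creature-free.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with $n\geq 2$ vertices, and let $m=n+\mu(G)$.
\lcol on $G$ can be solved
\begin{enumerate}[(a)]
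\item in time $m^{\Oh(\log^2 m)}$, and also in time $m^{\Oh(\log^3 n)}$;
\item in time $m^{\Oh(k^2\log n+k^6)}$, if $G$ is $k$-creature-free for a given $k\geq 2$;
\item in time $m^{\Oh(d^7)}$, if $G$ is $d$-thin for a given $d\geq 1$.
\end{enumerate}
\end{theorem}

On a tame class, and for fixed $k$ and $d$, the three items give running times $n^{\Oh(\log^2 n)}$, $n^{\Oh(\log n)}$, and $n^{\Oh(1)}$, respectively.
The first of these matches the bound of Pilipczuk, Pilipczuk, and Rzążewski~\cite{PPR21} for $P_t$-free graphs.
The second bound in (a) improves on~\cite{Rz26} for all values of $\mu(G)$.
Item (c) resolves both special cases discussed above.

\begin{corollary}\label{cor:classes}
\lcol can be solved in polynomial time in circle graphs, and in every tame class of graphs with no induced cycle of length at least $5$.
The latter covers weakly chordal graphs, and thus chordal bipartite graphs.
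\end{corollary}

In particular, one can decide in polynomial time whether a graph has a 3-page book embedding with a prescribed order on the spine, as this amounts to 3-coloring a circle graph~\cite{BRS24}.
We stress that we do not answer Question~\ref{q:poly} for arbitrary tame classes.

\paragraph{Technical overview.}
The algorithms of~\cite{ESGLS26,Rz26} cut the instance into smaller pieces and recurse, so the guesses made at different levels multiply.
We use dynamic programming instead.
Fix a proper 3-coloring $\phi$.
Informally, the \emph{price} of a vertex set is the number of choices, each from a polynomial-size family, needed to describe $\phi$ on this set.
Our goal is a tree decomposition whose bags have small price.
We construct it in three steps.

First, any pair $(A,B)$ has a separator that is cheap, apart from the common neighbors of $A$ and $B$.
Here we follow the scheme of~\cite{Rz26}, which takes $\Oh(\log n)$ rounds.
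In thin graphs we show that a round needs only a constant number of bits, so the whole separator has constant price.
This uses the observation, also behind~\cite{ESGLS26}, that one side of a 3-colored biclique is monochromatic.

Second, we find cheap analogues of balanced separators.
As in~\cite{GL23II,Rz26}, we start from separators dominated by few vertices.
Where~\cite{Rz26} needs $\Oh(\log n)$ of them, we need three.
We find them by a minimax argument on three tree decompositions, one for each color.

The third step is the main new ingredient.
As we descend into smaller regions, their boundaries collect pieces of many earlier separators, and we must be able to forget how those were described.
We sweep a connected set through the region, and show that in the next region every old boundary vertex either has a fresh description or is adjacent to the swept set.
After $k$ sweeps, two nonadjacent old vertices of different colors without a fresh description would yield a $k$-creature.
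So the remaining old vertices induce a complete multipartite graph, whose coloring is easy to describe.

\section{Preliminaries}

Throughout, $G$ is a finite simple graph with vertex set $V$, where $n=|V|\geq 2$ and $m=n+\mu(G)$.
Logarithms have base $2$, and $[t]=\{1,\ldots,t\}$.

\paragraph{Graph theory.}
For $X\subseteq V$, the set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$.
We call $X$ \emph{connected} if it is nonempty and $G[X]$ is connected.
The \emph{components} of $X$ are the vertex sets of the components of $G[X]$, and $\cc(X)$ is their number.
Two disjoint sets are \emph{anticomplete} if no edge joins them, and \emph{complete} if all edges between them are present.

Recall that in a tree decomposition with tree $T$, the nodes whose bags contain a vertex $v$ form a subtree, which we denote by $T[v]$, and that the subtrees of adjacent vertices intersect.
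The next fact follows by rooting the tree and repeatedly cutting off a minimal rooted subtree of weight more than $\varepsilon$.

\begin{lemma}\label{lem:tree}
Suppose the nodes of a tree have nonnegative weights with sum at most $w$, and let $\varepsilon>0$.
Then one can delete at most $w/\varepsilon$ nodes so that each remaining component has weight at most $\varepsilon$.
\end{lemma}

\paragraph{Minimal separators.}
A component $C$ of $G-S$ is \emph{full} if $N(C)=S$.
The set $S$ is a \emph{minimal separator} if $G-S$ has at least two full components.
All minimal separators can be listed in time $m^{\Oh(1)}$~\cite{BBC00}.
A \emph{splitter} of a pair $(A,B)$ is a minimal separator $S$ such that $A$ and $B$ lie in two different full components of $G-S$.
A pair $(A',B')$ \emph{extends} $(A,B)$ if $A\subseteq A'$ and $B\subseteq B'$; then each splitter of $(A',B')$ is a splitter of $(A,B)$.

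\begin{lemma}\label{lem:split}
Let $(A,B)$ be a pair.
\begin{enumerate}[(1)]
\item Every set $X\subseteq V\setminus(A\cup B)$ that separates $A$ from $B$ contains a splitter of $(A,B)$.
\item The set $N(A)\cap N(B)$ is the intersection of two minimal separators.
\item If $(A',B')$ and $(A'',B'')$ extend $(A,B)$ and some edge joins $A'$ to $B''$, then they have no common splitter.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take an inclusion-minimal subset of $X$ that separates $A$ from $B$.
For (2), apply (1) to $N(A)$ and to $N(B)$, and note that every splitter contains $N(A)\cap N(B)$.
In (3), a common splitter would put $A'\cup A''$ in one component and $B'\cup B''$ in another.
\end{proof}

A graph with a $k$-creature satisfies $\mu(G)\geq 2^k$; see also~\cite{GJLNPRS22}.
Indeed, the pairs $(A\cup\{x_i : i\in I\},\,B\cup\{y_i : i\notin I\})$ for $I\subseteq[k]$ have pairwise distinct splitters.

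A \emph{potential maximal clique} (PMC) is a maximal clique of an inclusion-minimal chordal supergraph of $G$ on the vertex set $V$.
All PMCs can be listed in time $m^{\Oh(1)}$~\cite{BT02}.
The following is well known~\cite{LVV14}.

\begin{lemma}\label{lem:pmc}
For every independent set $I$, there is a tree decomposition of $G$ in which every bag is a PMC containing at most one vertex of $I$.
\end{lemma}
\begin{proof}
Turning $V\setminus I$ into a clique gives a chordal graph.
It contains a minimal chordal supergraph of $G$, in which $I$ is still independent.
Take a clique tree of this supergraph.
\end{proof}

\paragraph{Hints and prices.}
A \emph{hint} is a partial function from $V$ to $[3]$.
The \emph{atoms} are the minimal separators, the PMCs, the sets $\{v\}$ and $N(v)$ for $v\in V$, and the complements of all these sets.
We allow two kinds of hints.
A constant function on an intersection of $r\geq1$ atoms is allowed and has \emph{cost} $r$.
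In addition, we fix a family $\cH$ of hints that depends only on $G$; its members are allowed and have cost $1$.
The family $\cH$ is empty except in the proof of Theorem~\ref{thm:main}(c).

Let $\phi$ be a proper 3-coloring of $G$; lists play no role until Section~\ref{sec:main}.
A hint is \emph{correct} if it is a restriction of $\phi$.
The \emph{closure} of a set $U\subseteq V$ is obtained by repeatedly adding a vertex that has two neighbors of different colors in the current set.
Note that $\phi$ on the closure can be computed from $\phi$ on $U$.
For $X\subseteq V$, let $\pr(X)$ be the least total cost of a collection of allowed correct hints such that the closure of the union of their domains contains $X$.
We use the following properties, often without mention.
\begin{enumerate}[(P1)]
\item If $X\subseteq X_1\cup X_2$, then $\pr(X)\leq\pr(X_1)+\pr(X_2)$.
\item A monochromatic intersection of $r$ atoms has price at most $r$. In particular, $\pr(X)\leq|X|$.
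\item If each vertex of $X'$ has two neighbors of different colors in $X$, then $\pr(X\cup X')=\pr(X)$.
\end{enumerate}

\section{Separating two connected sets}\label{sec:sep}

For $\sigma\geq1$, we call $G$ \emph{$\sigma$-separable} if, for every proper 3-coloring and every pair $(A,B)$, some splitter $S$ of $(A,B)$ satisfies
\[
\pr\bigl(S\setminus(N(A)\cap N(B))\bigr)\leq\sigma.
\]
This section proves the following theorem.
Its first part is essentially the separation theorem of~\cite{Rz26}, restated in terms of prices.

\begin{theorem}\label{thm:sep}
\leavevmode
\begin{enumerate}[(1)]
\item Every graph is $\Oh(\log n)$-separable with $\cH=\emptyset$.
\item Given a $d$-thin graph, in time $m^{\Oh(d)}$ one can compute a family $\cH$ with which it is $1$-separable.
\end{enumerate}
\end{theorem}

A \emph{state} is a triple $(A,B,\Delta)$ such that $(A,B)$ is a pair and $N(A)\cap N(B)\subseteq\Delta\subseteq V\setminus(A\cup B)$.
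Its \emph{distance} is the distance between $A$ and $B$ in $G-\Delta$, which is at least $3$.
The state is \emph{clear} if there is no edge between $N(A)\setminus\Delta$ and $N(B)\setminus\Delta$, that is, if its distance is at least $4$.

We measure progress in two ways.
The \emph{weight} $\w(A,B)$ of the state is the number of splitters of $(A,B)$, so $1\leq\w(A,B)\leq\mu(G)$.
Its \emph{channel} is the union of those components of $G-(\Delta\cup A\cup B)$ that have neighbors in both $A$ and $B$.
When $A$, $B$, or $\Delta$ grows, the weight does not increase and the channel gains no vertices.

\subsection{Clearing a state}

\begin{lemma}\label{lem:clear}
For every proper 3-coloring and every state $(A,B,\Delta)$, there is a set $Z$ of price at most $18$ such that $(A,B,\Delta\cup Z)$ is a clear state.
\end{lemma}
\begin{proof}
Let $K=N(A)\cap N(B)$, and let $I_i$ be the set of vertices of color $i$ outside $A\cup B\cup K$.
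Since $I_i$ is independent and avoids $K$, no path from $A$ to $B$ has all its internal vertices in $I_i$.
By Lemma~\ref{lem:split}(1), there is a splitter $S_i$ that avoids $I_i$.
Let $Z=\bigcup_{i<j}(S_i\cap S_j)\setminus K$.
Each set $(S_i\cap S_j)\setminus K$ is monochromatic, and by Lemma~\ref{lem:split}(2) it is a union of two intersections of three atoms.
Thus $\pr(Z)\leq18$.
An edge between $N(A)\setminus\Delta$ and $N(B)\setminus\Delta$ has an endpoint in each of $S_1,S_2,S_3$.
One endpoint lies in two of these sets, and hence in $Z$.
\end{proof}

In a thin graph, a constant number of options suffices either to clear the state or to halve its weight.
A \emph{move} from $(A,B,\Delta)$ consists of a hint $\psi$ whose domain avoids $\Delta$, and a state $(A',B',\Delta\cup\dom\psi)$ with $(A',B')$ extending $(A,B)$.
The move is \emph{clearing} if $(A',B')=(A,B)$ and the new state is clear.
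It is \emph{halving} if $\w(A',B')\leq\w(A,B)/2$.

\begin{lemma}\label{lem:moves}
Given a state in a $d$-thin graph, in time $2^{\Oh(d)}m^{\Oh(1)}$ one can list $2^{\Oh(d)}$ moves, each clearing or halving, such that for every proper 3-coloring one of the listed moves has a correct hint.
\end{lemma}
\begin{proof}
Let $X=N(A)\setminus\Delta$ and $Y=N(B)\setminus\Delta$; these sets are disjoint.
By thinness and Dilworth's theorem, we can partition $X$ in polynomial time into at most $d$ \emph{chains}, each ordered so that the neighborhoods in $Y$ increase.
Partition $Y$ likewise, using the pair $(B,A)$.
For $v\in X\cup Y$, let $v^\uparrow$ consist of $v$ and all later vertices of its chain.
If $x\in X$ is adjacent to $y\in Y$, then $x^\uparrow$ is complete to $y^\uparrow$.

Call $x\in X$ \emph{light} if $\w(A\cup\{x\},B)\leq\w(A,B)/2$, and define light vertices of $Y$ symmetrically.
By Lemma~\ref{lem:split}(3), every edge between $X$ and $Y$ has a light endpoint.
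The first light vertex of a chain, if there is one, is its \emph{head}.
We list the following moves.
\begin{itemize}
\item For each head $v$, choose one color for the whole set $v^\uparrow$, and add all these sets to $\Delta$.
Every light vertex is now in $\Delta$, so these moves are clearing.
\item Choose a head $v$, say in $X$; the case $v\in Y$ is symmetric.
For each chain of $Y$, choose one color for all neighbors of $v$ in this chain.
Pass to the state $(A\cup\{v\},B,\Delta\cup(N(v)\cap Y))$.
These moves are halving.
\end{itemize}
There are at most $3^{2d}+2d\cdot3^d$ moves.
If $v^\uparrow$ is monochromatic for every head $v$, then a move of the first kind has a correct hint.
Otherwise, let $v$ be a head such that $v^\uparrow$ uses two colors, say $v\in X$.
In each chain of $Y$, the neighbors of $v$ are complete to $v^\uparrow$, so they all have the third color.
Thus a move of the second kind has a correct hint.
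\end{proof}

\subsection{From clear states to separators}

The two options in the next lemma come from~\cite{Rz26}.

\begin{lemma}\label{lem:halve}
Let $(A,B,\Delta)$ be a state of finite distance at least $5$.
Let $Q$ be the set of vertices at distance at most $2$ from $B$ in $G-\Delta$, and let $C$ be the component of $G-(\Delta\cup Q)$ containing $A$.
Then $(A,Q,\Delta)$ and $(C,B,\Delta)$ are states with disjoint channels and no common splitter.
\end{lemma}
\begin{proof}
The sets $Q\supseteq B$ and $C\supseteq A$ are connected.
In $G-\Delta$, the distance between $A$ and $Q$ is at least $3$, and so is the distance between $C$ and $B$.
Hence both triples are states.
The first channel is contained in $C$, and the second one avoids $C$.
As the original distance is finite, some edge joins $C$ to $Q$, so Lemma~\ref{lem:split}(3) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
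For a pair $(A_0,B_0)$, we start from the state $(A_0,B_0,N(A_0)\cap N(B_0))$ and work in rounds.
A round that starts from $(A,B,\Delta)$ has three steps.
\begin{enumerate}[(S1)]
\item Enlarge $\Delta$ so that $(A,B,\Delta)$ is clear.
\item Let $B^+=B\cup(N(B)\setminus\Delta)$. By (S1), the triple $(A,B^+,\Delta)$ is a state. Enlarge $\Delta$ so that this state is clear.
Now $(A,B,\Delta)$ has distance at least $5$.
\item If this distance is infinite, stop. Otherwise, pass to one of the two states from Lemma~\ref{lem:halve}.
\end{enumerate}
When we stop, $\Delta$ separates $A_0$ from $B_0$, so it contains a splitter of $(A_0,B_0)$.

For (1), we carry out (S1) and (S2) by Lemma~\ref{lem:clear}, and in (S3) we take the state with the smaller channel.
Each round but the last halves the channel, and a state with an empty channel has infinite distance.
So there are $\Oh(\log n)$ rounds, and each adds to $\Delta$ a set of price at most $36$.

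For (2), we carry out (S1) and (S2) by choosing a move from Lemma~\ref{lem:moves}.
If the chosen move is not clearing, we end the round at once and continue from its state.
In (S3) we take the state of smaller weight.
Whatever moves are chosen, each round but the last halves the weight, so there are at most $\log m+1$ rounds.
The process depends only on $G$, the initial pair, and the chosen moves.
It therefore has $2^{\Oh(d\log m)}=m^{\Oh(d)}$ possible runs.
For each run we put the union of its hints into $\cH$.
For every proper 3-coloring, some run uses only correct hints.

We do this for every pair $(A_0,B_0)$ in which each of $A_0,B_0$ is a full component of some minimal separator.
There are $m^{\Oh(1)}$ such pairs, and it remains to see that they suffice.
Given any pair $(A,B)$, take a splitter of it inside $N(A)$, and let $A_0$ be the full component containing $A$.
Next take a splitter of $(A_0,B)$ inside $N(B)$, and let $B_0$ be the full component containing $B$.
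Then $(A_0,B_0)$ extends $(A,B)$, and $N(A_0)\cap N(B_0)\subseteq N(A)\cap N(B)$.
So the splitter obtained for $(A_0,B_0)$ is as required for $(A,B)$.
\end{proof}

\section{Cutting large components}\label{sec:cut}

In this section and the next, $G$ is $\sigma$-separable and a proper 3-coloring $\phi$ is fixed.
We need a form of the balanced separator theorem in which the meaning of ``large'' is arbitrary.

\begin{theorem}\label{thm:cut}
There is $p_0=\Oh(\sigma\log n)$ with the following property.
Let $\cL$ be a family of connected sets that is closed under taking connected supersets.
Then there is a set $X$ of price at most $p_0$ such that the number of components of $G-X$ that belong to $\cL$ is not exactly one.
If $G$ is $k$-creature-free, where $k\geq2$, then one can also take $p_0=\Oh(k^2\sigma+k^6)$.
\end{theorem}

\subsection{Finding one center}

Part (2) of the next lemma extends the dominated balanced separators of Gartland and Lokshtanov~\cite{GL23II} to intersecting families.

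\begin{lemma}\label{lem:center}
Let $\cB$ be a family of pairwise intersecting connected sets, and let $\Delta\subseteq V$.
There are $D\subseteq V\setminus\Delta$ and $Z\subseteq V$ such that $N[D]\cup Z\cup\Delta$ meets every member of $\cB$, and
\begin{enumerate}[(1)]
\item $|D|\leq2$ and $\pr(Z)\leq\sigma\lceil\log n\rceil$.
\end{enumerate}
If $G$ is $k$-creature-free, where $k\geq2$, we can instead ensure that
\begin{enumerate}[(1),start=2]
\item $|D|\leq2k$ and $Z=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Discard the members of $\cB$ that meet $\Delta$; we may assume that some members remain.
Let $G'=G-\Delta$, and call a set \emph{hitting} if it meets all remaining members.
If $Y$ is not hitting, then the members that avoid $Y$ lie in a single component of $G'-Y$, which we denote by $\gamma(Y)$.

\medskip\noindent\textbf{Part (1).}
We first use Gyárfás' path argument~\cite{Gy87} to find an induced path $P$ in $G'$ such that $N[P]$ is hitting.
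Start with any $v_1\in C_0=\gamma(\emptyset)$.
Suppose that $P_i=v_1\ldots v_i$ is an induced path, $N[v_i]$ meets $C_{i-1}$, and $N[P_i]$ is not hitting.
Then $C_i=\gamma(N[P_i])$ is a proper subset of $C_{i-1}$, so there is $v_{i+1}\in C_{i-1}\cap N(C_i)$.
This vertex is adjacent to $v_i$ and to no earlier vertex of $P_i$, and it has a neighbor in $C_i$.
So the path can be extended until its closed neighborhood is hitting.

Now we shorten $P$, keeping $N[P]\cup Z$ hitting; initially $Z=\emptyset$.
While $P$ has at least three vertices, let $v$ be a middle vertex, and let $P',P''$ be the two components of $P-v$.
Take a splitter $S$ of $(P',P'')$ such that $Z'=S\setminus(N(P')\cap N(P''))$ has price at most $\sigma$.
We claim that one of the sets $N[P'\cup\{v\}]\cup Z\cup Z'$ and $N[P''\cup\{v\}]\cup Z\cup Z'$ is hitting.
Otherwise, let $K'$ and $K''$ be members that avoid the first and the second set, respectively.
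Both avoid $S$.
As $N[P]\cup Z$ is hitting, $K'$ meets $N[P'']$ and $K''$ meets $N[P']$.
Hence they lie in different components of $G-S$, a contradiction.
So we can add $Z'$ to $Z$ and replace $P$ by one of its halves.
After at most $\lceil\log n\rceil$ steps, $P$ has at most two vertices, and we let $D=V(P)$.

\medskip\noindent\textbf{Part (2).}
Here neighborhoods are taken in $G'$.
Let $L_0,L_1,\ldots$ be the layers of a breadth-first search of $\gamma(\emptyset)$ from a vertex $v_1$.
List its vertices as $v_1,v_2,\ldots$, layer by layer, and let $A_t=\{v_1,\ldots,v_t\}$.
If $N[v_1]$ is hitting, we are done.
Otherwise, let $t$ be the largest index such that $N[A_t]$ is not hitting.
Let $B=\gamma(N[A_t])$ and $v_t\in L_j$.
Then $N(B)\subseteq N(A_t)\subseteq L_j\cup L_{j+1}$.

For $i\in\{j,j+1\}$, each vertex of $N(B)\cap L_i$ has a neighbor in $A_t\cap L_{i-1}$.
Let $D_i\subseteq A_t\cap L_{i-1}$ be an inclusion-minimal set that dominates $N(B)\cap L_i$.
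Every vertex of $D_i$ has a neighbor in $N(B)\cap L_i$ that is adjacent to no other vertex of $D_i$.
If $|D_i|\geq k$, then $i\geq2$, and $k$ vertices of $D_i$ with their private neighbors form a $k$-creature with the pair $(L_0\cup\dots\cup L_{i-2},B)$.
So $|D_i|<k$.

Let $D=D_j\cup D_{j+1}\cup\{v_{t+1}\}$.
A member that avoids $N[D]$ avoids $N(B)$.
It also meets $B$, because $B$ contains a member, and so it is contained in $B$.
But then it avoids $N[A_{t+1}]$, contrary to the choice of $t$.
\end{proof}

\subsection{Finding three centers far apart}

The next proof combines duality with weak nets in trees, in the spirit of Alon's piercing argument~\cite{Alon98}.
Its last paragraph adapts the non-crossing argument of~\cite{GL23II}.

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Let $(s,z)$ be $(2,\sigma\lceil\log n\rceil)$ or $(2k,0)$, according to the part of Lemma~\ref{lem:center} that we use.
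Put
\[
r=100s^2,\qquad R=4sr,\qquad q=18r^2+3(18R^2+z+s)+3s^2\sigma,\qquad p_0=2q.
\]
Suppose that for every $X$ of price at most $p_0$, exactly one component $\beta(X)$ of $G-X$ belongs to $\cL$.
If $X$ and $X'$ have price at most $q$, then $\beta(X\cup X')\subseteq\beta(X)\cap\beta(X')$.
So the members of $\cB=\{\beta(X):\pr(X)\leq q\}$ pairwise intersect.

For $i\in[3]$, apply Lemma~\ref{lem:pmc} to $\phi^{-1}(i)$, and let $T_i$ be the tree of the obtained decomposition.
A \emph{$t$-net} is a triple $\omega=(\omega_1,\omega_2,\omega_3)$, where $\omega_i$ is a set of at most $t$ nodes of $T_i$.
It \emph{marks} a vertex $v$ in $T_i$ if $\omega_i$ meets $T_i[v]$.
Let $\Delta(\omega)$ be the set of vertices marked in at least two trees.
The intersection of two bags from different trees becomes monochromatic after removing at most two vertices, so it has price at most $4+2$.
Hence $\pr(\Delta(\omega))\leq18t^2$.

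For each $R$-net $\omega$, fix sets $D(\omega)$ and $Z(\omega)$ given by Lemma~\ref{lem:center} for $\cB$ and $\Delta(\omega)$.

\begin{claim}\label{cl:minimax}
There is a probability distribution on $R$-nets $\omega$ such that $\Pr[D(\omega)\cap\Delta(\omega')=\emptyset]\geq\frac12$ for every $r$-net $\omega'$.
\end{claim}
\begin{claimproof}
Otherwise, by the minimax theorem, there is a distribution on $r$-nets $\omega'$ such that $\Pr[D(\omega)\cap\Delta(\omega')\neq\emptyset]>\frac12$ for every $R$-net $\omega$.
Give each node of $T_i$ a weight equal to the probability that it belongs to $\omega'_i$.
The weights in each tree sum to at most $r$.
By Lemma~\ref{lem:tree}, there is an $R$-net $\omega$ such that every component of every $T_i-\omega_i$ has weight at most $\frac1{4s}$.

Let $v\in D(\omega)$.
As $v\notin\Delta(\omega)$, there are two trees in which $\omega$ does not mark $v$.
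In each of them, $\omega'$ marks $v$ with probability at most $\frac1{4s}$.
If $v\in\Delta(\omega')$, then $\omega'$ marks $v$ in at least one of these two trees, so $\Pr[v\in\Delta(\omega')]\leq\frac1{2s}$.
Summing over the at most $s$ vertices of $D(\omega)$ gives a contradiction.
\end{claimproof}

\begin{claim}\label{cl:three}
There are $R$-nets $\omega^1,\omega^2,\omega^3$ and an $r$-net $\omega'$ such that the sets $D_a=D(\omega^a)$, for $a\in[3]$, are pairwise disjoint and anticomplete, and no vertex outside $\Delta(\omega')$ has a neighbor in each of them.
\end{claim}
\begin{claimproof}
For every $v\in V$ and $i\in[3]$, fix a node $t_i(v)$ of $T_i[v]$.
Draw $\omega$ as in Claim~\ref{cl:minimax}, and give each node $t$ of $T_i$ a weight equal to the expected number of vertices $v\in D(\omega)$ with $t_i(v)=t$.
The weights in each tree sum to at most $s$.
By Lemma~\ref{lem:tree}, there is an $r$-net $\omega'$ such that every component of every $T_i-\omega'_i$ has weight at most $\frac1{100s}$.

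Draw $\omega^1,\omega^2,\omega^3$ independently.
With probability at least $\frac18$, all three sets $D_a$ avoid $\Delta(\omega')$.
For fixed $i$ and $a\neq b$, consider the event that $t_i(u)$ and $t_i(v)$ lie in one component of $T_i-\omega'_i$ for some $u\in D_a$ and $v\in D_b$.
Its probability is at most the sum of the squared weights of these components, which is at most $\frac1{100}$.
There are nine such events, and $\frac9{100}<\frac18$.
So we can fix an outcome in which none of them occurs and every $D_a$ avoids $\Delta(\omega')$.

From now on, marking refers to $\omega'$.
A vertex outside $\Delta(\omega')$ is unmarked in at least two trees, so any two such vertices are both unmarked in some tree.
For $u\in D_a$ and $v\in D_b$ with $a\neq b$, their subtrees in this tree lie in different components of $T_i-\omega'_i$.
Thus $u$ and $v$ are distinct and nonadjacent.
Finally, let $w\notin\Delta(\omega')$, and fix two trees in which $w$ is unmarked.
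Each neighbor $u\in D_1\cup D_2\cup D_3$ of $w$ is unmarked in one of them, say $T_i$, and then $T_i[u]$ and $T_i[w]$ lie in the same component of $T_i-\omega'_i$.
Each of the two trees accounts for at most one set $D_a$, so $w$ has neighbors in at most two of these sets.
\end{claimproof}

For $a<b$, $u\in D_a$, and $v\in D_b$, take a splitter $S_{uv}$ of $(\{u\},\{v\})$ such that $Z_{uv}=S_{uv}\setminus(N(u)\cap N(v))$ has price at most $\sigma$.
Let $X$ be the union of $\Delta(\omega')$, of all sets $Z_{uv}$, and of the sets $\Delta(\omega^a)\cup Z(\omega^a)\cup D_a$ for $a\in[3]$.
Then $\pr(X)\leq q$, so $K=\beta(X)$ belongs to $\cB$.
By the choice of $D_a$, the set $W_a=K\cap N(D_a)$ is nonempty.
By Claim~\ref{cl:three}, we have $W_1\cap W_2\cap W_3=\emptyset$.

For some $a\neq b$, the graph $G[K]$ contains a path from $W_a\setminus W_b$ to $W_b\setminus W_a$ that avoids $W_a\cap W_b$.
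Indeed, if $W_1\cap W_2=\emptyset$, then any path from $W_1$ to $W_2$ works.
Otherwise, take a shortest path from $W_1\cap W_2$ to $W_3$.
Its last vertex is outside $W_a$ for some $a\in\{1,2\}$, and the path works for this $a$ and $b=3$.
Let $u\in D_a$ and $v\in D_b$ be neighbors of its first and last vertex, respectively.
The path avoids $Z_{uv}$ and $N(u)\cap N(v)$, so $u$ and $v$ lie in one component of $G-S_{uv}$.
This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:simple}
The graph $G$ has a tree decomposition whose bags have price $\Oh(\sigma\log^2n)$.
\end{corollary}
\begin{proof}
For a connected set $D$, apply Theorem~\ref{thm:cut} to the family of connected sets that contain more than half of $D$.
Two such sets intersect, so every component of $D\setminus X$ has at most $|D|/2$ vertices.
Create the bag $N(D)\cup(X\cap D)$, and attach to it the decompositions obtained recursively for the components of $D\setminus X$.
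Starting from the components of $G$, each bag is covered by at most $\log n+1$ sets of price $\Oh(\sigma\log n)$.
\end{proof}

\section{Forgetting old separators}\label{sec:forget}

In Corollary~\ref{cor:simple}, a bag pays for all separators above it.
We now remove this accumulation.

\begin{theorem}\label{thm:width}
Suppose that $G$ is $k$-creature-free, where $k\geq2$, and let $p_0$ be either of the bounds from Theorem~\ref{thm:cut}.
Then $G$ has a tree decomposition whose bags have price $\Oh(p_0+k\sigma+k^2)$.
\end{theorem}

Let $p=p_0+2p_1$, where $p_1=\Oh(k\sigma+k^2)$ is specified in Lemma~\ref{lem:forget}.
A connected set $D$ is \emph{good} if $G[N[D]]$ has a tree decomposition in which all bags have price at most $p$ and some bag contains $N(D)$.
Otherwise $D$ is \emph{bad}.
We will show that a suitably chosen bad set always contains a smaller one.

\begin{lemma}\label{lem:bad}
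If $D$ is bad and $\pr(N(D)\cup(X\cap D))\leq p$, then some component $D'$ of $D\setminus X$ is bad.
Moreover, $N(D')\subseteq N(D)\cup(X\cap D)$.
\end{lemma}
\begin{proof}
The inclusion holds for every component of $D\setminus X$.
So if all these components were good, we could attach their decompositions to the bag $N(D)\cup(X\cap D)$.
\end{proof}

To apply separability to the boundary of a set $D$, we need this boundary to be attached to few connected sets outside $D$.
For $A,U\subseteq V$, we say that $(A,U)$ \emph{guards} a vertex $v$ if
\begin{itemize}
\item $v\in U$, or
\item $v$ has a neighbor in $A$, or
\item $v$ has two neighbors of different colors in $N[A]$.
\end{itemize}
This property is preserved when $A$ or $U$ grows.
We call $(A,U)$ a \emph{guard} of $D$ if $A\cap N[D]=\emptyset$ and $(A,U)$ guards every vertex of $N(D)$.
Its \emph{size} is $\cc(A)+|U|$.

\subsection{Shrinking a guard}

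The first lemma reduces the size of a guard at a small increase in price.
It plays the role of the boundary-splitting step in the treewidth approximation of Robertson and Seymour~\cite{RS95}.

\begin{lemma}\label{lem:shrink}
Let $D$ be a bad set with a guard of size at most $g$, and suppose that $\pr(N(D))+p_0\leq p$.
Then there is a bad set $D'\subseteq D$ with $\pr(N(D'))\leq\pr(N(D))+p_0$ and with a guard of size at most $1+g/2$.
\end{lemma}
\begin{proof}
Let $(A,U)$ be the guard; we may assume that $U\subseteq N(D)$.
Let $\Gamma$ consist of $U$ and one vertex from each component of $A$, so $|\Gamma|\leq g$.
Call a connected set $K$ \emph{large} if every component of $G-N[K]$ contains at most half of $\Gamma$.
Connected supersets of large sets are large.
Let $X$ be given by Theorem~\ref{thm:cut} for the family of large sets.

\begin{claim}\label{cl:dom}
There is $X'\subseteq X$ such that every component $K$ of $G-X'$ contains at most half of $\Gamma$, and satisfies $N(K)\subseteq N(Q)$ for some connected set $Q$ disjoint from $N[K]$.
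\end{claim}
\begin{claimproof}
Suppose first that $G-X$ has two large components $K_1,K_2$.
Let $X'\subseteq X$ be a splitter of $(K_1,K_2)$, with full components $C_1\supseteq K_1$ and $C_2\supseteq K_2$.
Every component $K$ of $G-X'$ differs from some $C_i$, and we take $Q=C_i$.
The set $K$ avoids $N[K_i]$, so it contains at most half of $\Gamma$.

Otherwise, $G-X$ has no large component.
Let $X'\subseteq X$ be inclusion-minimal such that $G-X'$ has no large component.
For a component $K$ of $G-X'$, let $Q$ be the component of $G-N[K]$ that contains more than half of $\Gamma$.
Then $K$ contains less than half of $\Gamma$, and $N(Q)\subseteq N(K)\subseteq X'$.
Suppose there is $x\in N(K)\setminus N(Q)$.
The component of $G-(X'\setminus\{x\})$ that contains $x$ also contains $K$ and avoids $N(Q)$.
Hence it avoids $N[Q]$, and so it is not large.
All other components of this graph are components of $G-X'$.
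This contradicts the minimality of $X'$.
\end{claimproof}

By Lemma~\ref{lem:bad}, the set $D\setminus X'$ has a bad component $D'$, and $N(D')$ has the required price.
Let $K$ be the component of $G-X'$ containing $D'$, and take $Q$ from Claim~\ref{cl:dom}.
Let $A'$ be the union of $Q$ and all components of $A$ that meet $N[K]$, and let $U'=U\cap K$.
Clearly $A'\cap N[D']=\emptyset$.
A component of $A$ that meets $N[K]$ either is contained in $K$, or meets $N(K)$ and then has an edge to $Q$.
So the size of $(A',U')$ is at most $1+|\Gamma\cap K|\leq1+g/2$.

It remains to check that $(A',U')$ guards each $v\in N(D')\subseteq N[K]$.
If $v\in N(K)$, then $v$ has a neighbor in $Q$.
So let $v\in K$; then $v\in N(D)$, and $(A,U)$ guards $v$.
If $v\in U$, then $v\in U'$.
If $v$ has a neighbor in $A$, then this neighbor lies in $N[K]$, and thus in $A'$.
Otherwise, $v$ has two neighbors of different colors in $N(A)$.
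Each of them either lies in $N(K)\subseteq N(Q)$, or lies in $K$ and so has a neighbor in $A\cap N[K]\subseteq A'$.
Hence both belong to $N[A']$.
\end{proof}

\subsection{Sweeping a bad set}

Next we grow a connected set $B$ inside a bad set, separating it from $A$ anew after each step.
We stop when a bad set is left on the same side of the separators as $B$.

\begin{lemma}\label{lem:sweep}
Let $D$ be bad, let $A\subseteq V\setminus N[D]$, and let $g\geq\max\{1,\cc(A)\}$.
Suppose that $\pr(N(D))+2g\sigma\leq p$.
Then there are a bad set $D'\subseteq D$, a vertex $b\in D\setminus D'$, sets $A^*,B\subseteq V\setminus N[D']$, and a set $Z$ of price at most $2g\sigma$ such that
\begin{enumerate}[(i)]
\item $B\subseteq D$, $\cc(B)\leq1$, $A\subseteq A^*$, and $\cc(A^*)\leq\cc(A)$;
\item $N(D')\cap D\subseteq Z\cap\bigl(N(A^*)\cup N(B)\cup\{b\}\bigr)$;
\item $N(D')\cap N(A)\subseteq Z\cup N(B)\cup N(b)$.
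\end{enumerate}
\end{lemma}
\begin{proof}
Consider triples $(B,b,E)$ with the following properties:
\begin{itemize}
\item $E\subseteq D$ is bad, and $B\subseteq D\setminus N[E]$ is connected or empty;
\item $b\in D\setminus(B\cup E)$, and $B\cup\{b\}$ is connected;
\item $N(E)\cap D$ is contained in $N(B)\cup\{b\}$ and has price at most $g\sigma$.
\end{itemize}
Such a triple exists by Lemma~\ref{lem:bad}: take $B=\emptyset$, any $b\in D$, and a bad component $E$ of $D\setminus\{b\}$.
Choose one that maximizes $|B|$, and put $B'=B\cup\{b\}$.

For each component $A_i$ of $A$, take a splitter $S_i$ of $(A_i,B')$ such that $S_i\setminus(N(A_i)\cap N(B'))$ has price at most $\sigma$.
Let $Z_0$ be the union of these differences, and let $S=\bigcup_iS_i$.
As $D$ avoids $N(A)$, we have $S\cap D\subseteq Z_0$.
Let $B^+$ be the component of $D\setminus S$ containing $B'$, and let $X=N(B^+)\cap D$.
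Then $X\subseteq S\cap D$, so $\pr(X)\leq g\sigma$.
Since $\pr(N(E)\cup X)\leq\pr(N(D))+2g\sigma$, Lemma~\ref{lem:bad} gives a bad component $D'$ of $E\setminus X$.
We have
\begin{equation}\label{eq:sweep}
N(D')\cap D\subseteq(N(E)\cap D)\cup X\subseteq N[B^+].
\end{equation}

The set $D'$ is connected and avoids $N(B^+)$, so it is either contained in $B^+$ or disjoint from $N[B^+]$.
In the latter case, \eqref{eq:sweep} gives $N(D')\cap D\subseteq X$.
As $D$ is connected and $D'\neq D$, there is $b'\in N(D')\cap D$.
Then $(B^+,b',D')$ is a triple of the considered form with $|B^+|>|B|$, a contradiction.

So $D'\subseteq B^+$.
Let $A_i^*$ and $C_i$ be the full components of $G-S_i$ that contain $A_i$ and $B'$, respectively.
Then $D'\subseteq B^+\subseteq C_i$, so $A^*=\bigcup_iA_i^*$ avoids $N[D']$.
Put $Z=(N(E)\cap D)\cup Z_0$.
Property (i) is clear.
Property (ii) follows from the first inclusion in \eqref{eq:sweep}, since every vertex of $X$ lies in some $S_i=N(A_i^*)$.
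For (iii), a vertex of $N(D')\cap N(A_i)$ has neighbors in both $A_i^*$ and $C_i$, so it lies in $S_i$.
Hence it belongs to $Z_0$ or to $N(B')$.
\end{proof}

\subsection{Resetting the price}

The point of the next lemma is that the price of the new boundary does not depend on the price of the old one.
Let $M=2k+2$.

\begin{lemma}\label{lem:forget}
Let $p_1=2(M+k)\sigma+11Mk+4M$.
Let $D$ be a bad set with a guard of size at most $M$, and suppose that $\pr(N(D))+p_1\leq p$.
Then there is a bad set $D'\subsetneq D$ with $\pr(N(D'))\leq p_1$ and with a guard of size at most $M+2k$.
\end{lemma}
\begin{proof}
Let $(A,U)$ be the guard.
Let $W$ be the set of vertices of $D$ with two neighbors of different colors in $N(A)$.
These neighbors lie in $N(D)$, so $\pr(N(D)\cup W)=\pr(N(D))$ by (P3).
Let $D_0$ be a bad component of $D\setminus W$.
Note that $(A,U)$ is a guard of $D_0$.

We apply Lemma~\ref{lem:sweep} $k$ times, and denote the output of the $j$-th application by $D_j,b_j,A_j^*,B_j,Z_j$.
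The first application is to $D_0$ and $A$, with $g=M$.
For $j\geq2$, the $j$-th application is to $D_{j-1}$, with $B_1$ in the role of $A$ and with $g=1$.
By (ii), we have $N(D_j)\subseteq N(D_{j-1})\cup Z_j$, so the assumption on prices holds each time.
Let $D'=D_k$ and $Z=\bigcup_jZ_j$.
Then $D'\subsetneq D$ and $\pr(Z)\leq2(M+k)\sigma$.
The sets $B_1,\ldots,B_k$ are pairwise disjoint and anticomplete, since $B_j$ avoids $N[D_j]$ and all later sets are contained in $D_j$.

\medskip\noindent\textbf{The new guard.}
Let $A'=\bigcup_j(A_j^*\cup B_j)$ and $U'=U\cup\{b_1,\ldots,b_k\}$.
The set $A'$ contains $A$ and avoids $N[D']$.
For $j\geq2$, the set $A_j^*$ is connected and contains $B_1$, or else both sets are empty.
Thus $\cc(A')\leq\cc(A)+k$, and the size of $(A',U')$ is at most $M+2k$.

Let $v\in N(D')$.
If $v\notin D_0$, then $v\in N(D_0)$, so $(A,U)$ guards $v$.
If $v\in D_0$, then $v\in N(D_j)\cap D_{j-1}$ for some $j$.
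By (ii), we then have $v\in Z$, and $(A',U')$ guards $v$.
So $(A',U')$ is a guard of $D'$, and $N(D')\cap D_0\subseteq Z$.

\medskip\noindent\textbf{Boundary vertices adjacent to $A$.}
Let $H=N(D')\cap N(A)$.
This set avoids $D$, so it is contained in $N(D_j)$ for every $j$.
Consider a vertex of $H$ outside $Z\cup\bigcup_jN(b_j)$.
By (iii) for $j=1$, it lies in $N(B_1)$.
By (iii) for $j\geq2$, it then lies in every $N(B_j)$.
So $H$ is covered by $Z$ and the sets
\[
N(A_i)\cap N(b_j)\qquad\text{and}\qquad Y_i=N(A_i)\cap N(B_1)\cap\dots\cap N(B_k),
\]
where $j\in[k]$ and $A_i$ ranges over the components of $A$.
As $b_j\notin W$, each set $N(A_i)\cap N(b_j)$ is monochromatic.
By Lemma~\ref{lem:split}(2), it has price at most $2$.

\begin{claim}\label{cl:theta}
For every $i$, we have $\pr(Y_i)\leq3(2k+1)$.
\end{claim}
\begin{claimproof}
We may assume that $Y_i\neq\emptyset$, so all sets $B_j$ are connected.
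Suppose that $z,z'\in Y_i$ are nonadjacent and have different colors.
For each $j$, take a shortest path from $z$ to $z'$ with all internal vertices in $B_j$.
This path is induced, and it has at least two internal vertices because $B_j$ avoids $W$.
Let $x_j$ and $y_j$ be its first two internal vertices.
Let $C$ consist of $z'$ and all other internal vertices of the $k$ paths.
As the sets $B_j$ are pairwise anticomplete, $(\{z\},\{x_1,\ldots,x_k\},\{y_1,\ldots,y_k\},C)$ is a $k$-creature, a contradiction.

So any two vertices of $Y_i$ with different colors are adjacent.
Hence, for $z\in Y_i$, the set of vertices of $Y_i$ with color $\phi(z)$ is $Y_i\setminus N(z)$.
By Lemma~\ref{lem:split}(2) applied to the pairs $(A_i,B_j)$, this set is an intersection of $2k+1$ atoms.
\end{claimproof}

It follows that $\pr(Z\cup H)\leq2(M+k)\sigma+2Mk+3M(2k+1)$.

\medskip\noindent\textbf{The remaining boundary vertices.}
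Let $Q=N(D')\setminus(D_0\cup U\cup N(A))$.
Each vertex of $Q$ lies in $N(D_0)$, so it has two neighbors of different colors in $N(A)$.
Each such neighbor belongs to $H$ or to $N(A)\setminus N[D']$.

For a component $A_i$ of $A$ and a color $c$, let $J$ be the set of vertices of color $c$ in $N(A_i)\setminus N[D']$.
Let $F_{i,c}\subseteq J$ be an inclusion-minimal set that dominates $Q\cap N(J)$.
Every vertex of $F_{i,c}$ has a neighbor in $Q$ that is adjacent to no other vertex of $F_{i,c}$.
Since $F_{i,c}\subseteq N(A_i)\setminus N(D')$ and $Q\subseteq N(D')\setminus N(A_i)$, these edges form a creature with the pair $(A_i,D')$.
Hence $|F_{i,c}|<k$.

Let $F$ be the union of all sets $F_{i,c}$, so $|F|\leq3Mk$.
Every vertex of $Q$ has two neighbors of different colors in $H\cup F$.
Since $N(D')\subseteq Z\cup H\cup U\cup Q$, property (P3) gives
\[
\pr(N(D'))\leq\pr(Z\cup H)+|U|+|F|\leq2(M+k)\sigma+11Mk+4M=p_1.\qedhere
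\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
It suffices to show that every component of $G$ is good.
Call a set $D$ \emph{critical} if it is bad, has a guard of size at most $M$, and satisfies $\pr(N(D))\leq p_0+p_1$.
A bad component of $G$ would be critical, with the guard $(\emptyset,\emptyset)$.
So suppose that $D$ is an inclusion-minimal critical set.
Lemma~\ref{lem:forget} gives a bad set $D'\subsetneq D$ with $\pr(N(D'))\leq p_1$ and with a guard of size at most $M+2k=4k+2$.
Lemma~\ref{lem:shrink} then gives a bad set $D''\subseteq D'$ with $\pr(N(D''))\leq p_0+p_1$ and with a guard of size at most $2k+2=M$.
Thus $D''$ is critical, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Our tree decompositions depend on the unknown coloring, and hints describe only supersets of their bags.
Both difficulties are handled by the lexicographic argument from the container method of Abrishami et al.~\cite{ACPRS21}.

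\begin{lemma}\label{lem:dp}
Let $(G,L)$, $\cH$, and $p\geq1$ be given.
Suppose that for every proper 3-coloring of $G$ there is a tree decomposition whose bags have price at most $p$.
Then $(G,L)$ can be solved in time $(m+|\cH|)^{\Oh(p)}$.
\end{lemma}
\begin{proof}
We list all collections of allowed hints of total cost at most $p$.
If the hints of a collection agree on common vertices, we take their union and extend it as follows: while some uncolored vertex has two neighbors of different colors, we give it the third color.
Let $\cF$ consist of those resulting partial colorings that are proper and respect $L$.
This family has size $(m+|\cH|)^{\Oh(p)}$ and can be computed within the same bound.

Fix an order of $V$, and compare colorings of a vertex set lexicographically.
For each $\psi\in\cF$ we maintain a proper partial coloring $f_\psi$ that extends $\psi$ and respects $L$.
On each component of $G-\dom\psi$, it is defined either everywhere or nowhere.
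Initially $f_\psi=\psi$.
We perform $n$ passes.
In a pass we consider all $\psi,\psi'\in\cF$ and all components $C$ of $G-\dom\psi$ such that $f_{\psi'}$ is defined on all of $C$ and $\psi\cup f_{\psi'}|_C$ is proper.
If $f_\psi$ is undefined on $C$, or if $f_{\psi'}|_C$ is smaller than $f_\psi|_C$, we set $f_\psi|_C:=f_{\psi'}|_C$.
At the end, we accept if some $f_\psi$ is defined on all of $V$.
Clearly we accept only yes-instances.

Conversely, let $\phi$ be the lexicographically first solution.
Take a rooted tree decomposition whose bags have price at most $p$ with respect to $\phi$.
After contracting tree edges with nested bags, it has at most $n$ nodes.
For each node $t$, some $\psi_t\in\cF$ is a restriction of $\phi$ and is defined on the whole bag of $t$.
Let $V_t$ be the union of the bags in the subtree rooted at $t$, and let $h$ be the height of this subtree.
We claim that from the end of pass $h$ onwards, $f_{\psi_t}$ is defined and equal to $\phi$ on $V_t$.
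For the root, this shows that we accept.

For a leaf, where $h=0$, the claim holds from the start.
In general, let $C$ be a component of $G-\dom\psi_t$ that meets $V_t$.
As $C$ avoids the bag of $t$, it is contained in $V_{t'}$ for a child $t'$ of $t$.
By induction, $f_{\psi_{t'}}|_C=\phi|_C$ is considered for $f_{\psi_t}$ in pass $h$.
No smaller coloring of $C$ respects $L$ and is compatible with $\psi_t$, because substituting it into $\phi$ would give a smaller solution.
So after this pass $f_{\psi_t}|_C=\phi|_C$, and this value never changes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each case we apply Lemma~\ref{lem:dp}.

For (a), take $\cH=\emptyset$ and $\sigma=\Oh(\log n)$ from Theorem~\ref{thm:sep}(1).
The graph is $k$-creature-free for $k=\lfloor\log m\rfloor+1$.
Theorem~\ref{thm:width}, with $p_0=\Oh(\sigma\log n)$, gives $p=\Oh(\log^2m)$.
Corollary~\ref{cor:simple} gives $p=\Oh(\log^3n)$.

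For (b), take the same $\cH$ and $\sigma$, and use Theorem~\ref{thm:width} with $p_0=\Oh(k^2\sigma+k^6)$.
This gives $p=\Oh(k^2\log n+k^6)$.

For (c), take $\cH$ from Theorem~\ref{thm:sep}(2), so $\sigma=1$ and $|\cH|=m^{\Oh(d)}$.
The graph is $(d+1)$-creature-free, so Theorem~\ref{thm:width} gives $p=\Oh(d^6)$.
\end{proof}

It remains to show that the classes in Corollary~\ref{cor:classes} are thin.

\begin{lemma}\label{lem:circle}
Circle graphs are $2$-thin.
\end{lemma}
\begin{proof}
Fix a representation by chords with distinct endpoints, and let $(A,B)$ be a pair.
The union of the chords of $A$ is connected, the same holds for $B$, and these two unions are disjoint.
Hence we can divide the circle into consecutive arcs $\alpha,\tau_1,\beta,\tau_2$ with the following property.
The arc $\alpha$ is closed, contains all endpoints of the chords of $A$, and starts and ends at such endpoints; the same holds for $\beta$ and $B$.

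A chord with no endpoint in $\alpha$ crosses no chord of $A$.
A chord outside $A$ with exactly one endpoint in $\alpha$ separates the two ends of $\alpha$, so it crosses some chord of $A$.
The same applies to $\beta$ and $B$.
Therefore each chord in $X=N(A)\setminus N(B)$ has an endpoint in $\alpha$ and none in $\beta$, and each chord in $Y=N(B)\setminus N(A)$ has an endpoint in $\beta$ and none in $\alpha$.

If $x\in X$ has both endpoints in $\alpha$, then it has no neighbor in $Y$.
If $x$ has an endpoint in $\tau_i$, then it crosses exactly those chords of $Y$ that have an endpoint in $\tau_i$ closer to $\alpha$.
So the neighborhoods in $Y$ of the vertices of $X$ are covered by two chains, one for each $i\in\{1,2\}$.
\end{proof}

\begin{lemma}\label{lem:holes}
Every $K_4$-free graph with no induced cycle of length at least $5$ is $3$-thin.
\end{lemma}
\begin{proof}
Let $(A,B)$ be a pair, and suppose that $x,x'\in N(A)\setminus N(B)$ have incomparable neighborhoods in $Y=N(B)\setminus N(A)$.
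Choose $y\in Y$ adjacent to $x$ but not to $x'$, and $y'\in Y$ adjacent to $x'$ but not to $x$.
Take a shortest path from $x$ to $x'$ in $G[A\cup\{x,x'\}]$, and a shortest path from $y$ to $y'$ in $G[B\cup\{y,y'\}]$.
Together with the edges $xy$ and $x'y'$, they form an induced cycle.
Its length is at least $5$ unless $x$ and $x'$ are adjacent.
So vertices with pairwise incomparable neighborhoods form a clique, and there are at most three of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
We reject the instance if the graph contains $K_4$.
Otherwise, it is $3$-thin by Lemma~\ref{lem:circle} or Lemma~\ref{lem:holes}, and Theorem~\ref{thm:main}(c) applies.
The running time is polynomial, because the class is tame; for circle graphs and weakly chordal graphs, tameness is proved in~\cite{KKW98} and~\cite{BT01}, respectively.
\end{proof}

\section{Conclusion}

We reduced the running time of \lcol on tame classes to $n^{\Oh(\log^2n)}$, and obtained polynomial time on those of bounded thinness.
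Question~\ref{q:poly} remains open in general.
Our bound loses two logarithmic factors in the exponent.
One is the price of a single separation in Theorem~\ref{thm:sep}(1).
The other is the number of separations used in Theorems~\ref{thm:cut} and~\ref{thm:width}.

For classes that exclude a creature, only the first loss remains.
Thinness is used only in Lemma~\ref{lem:moves} and to exclude creatures, so a positive answer to the following question would give polynomial time on all such tame classes.

\begin{question}
Let $k$ be fixed.
Given a $k$-creature-free graph, can one compute in time $m^{\Oh(1)}$ a family $\cH$ with which the graph is $\Oh(1)$-separable?
\end{question}

\end{document}
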